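\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Hessian loci of cubics and monodromy]{On Hessian loci of cubic hypersurfaces and the monodromy of the gradient map}
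\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J70; Secondary: 14M12, 14J17, 14D05}
\keywords{Hessian varieties, cubic hypersurfaces, Thom-Sebastiani, monodromy}

\begin{abstract}
Bricalli, Favale and Pirola proved that, for $n\leq 5$, the Hessian of a smooth cubic $V(f)\subset\bP^n$ is irreducible and normal exactly when $f$ is not of Thom-Sebastiani type. We give a short proof which works for all $n\geq 2$ at once, and thus also settles their conjecture. It rests on the observation that the monodromy group of the gradient map of $f$ is generated by reflections.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bK$ be an algebraically closed field of characteristic zero and let $f\in\bK[x_0,\dots,x_n]$, with $n\geq2$, be a cubic form such that $V(f)\subset\bP^n$ is smooth. Its Hessian matrix $H_f$ is a symmetric matrix of linear forms, whose determinant $h_f$ defines the {\it Hessian hypersurface} $\cH_f$. The singular locus of $\cH_f$ has expected dimension $n-3$. There is an obvious way to make it larger. One says that $f$ is {\it of Thom-Sebastiani type}, or TS, if in suitable coordinates
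$$f=f_1(x_0,\dots,x_k)+f_2(x_{k+1},\dots,x_n),\qquad 0\leq k\leq n-1.$$
In this case $h_f=h_{f_1}h_{f_2}$, so $\cH_f$ is reducible and singular in codimension one. The main result says that there is no other way.

\begin{THA}[Theorem \ref{THM:main}]
Let $n\geq2$ and let $V(f)\subset\bP^n$ be a smooth cubic. Then $\cH_f$ is irreducible and normal if and only if $f$ is not of TS type. This happens exactly when $\Sing(\cH_f)$ has dimension $n-3$.
\end{THA}

For plane cubics this is classical, and the smooth cubic surfaces with reducible Hessian were determined by B.~Segre \cite{Seg}. For $n\leq5$, Theorem A is the main theorem of Bricalli, Favale and Pirola \cite[Theorem 4.1]{BFP25}, who conjectured it for every $n$. Their proof builds on work of Adler \cite{AR}. A non-normal Hessian carries an $(n-2)$-dimensional family of ``triangles'', and this family is excluded, dimension by dimension, by going through the possible Jordan forms of two endomorphisms of its tangent space. The statement for arbitrary $n$ is still presented as an expectation in \cite{Bri}, and we know of no other proof for $n=4,5$.
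\smallskip

Our argument uses neither triangles nor any distinction between values of $n$. We work over $\bC$ with the gradient map $q=2\nabla f$, which is finite of degree $2^{n+1}$. Its relevance comes from the equivalence
$$H_f(x)\cdot y=0\quad\Longleftrightarrow\quad q(x+y)=q(x-y),$$
which turns kernel vectors of the Hessian matrix into pairs of points in a fiber of $q$. Let $F$ be a very general fiber and let $G$ be the monodromy group. A loop around the branch divisor may exchange many pairs of points of $F$. The key point is that {\it all these pairs have the same difference}. This gives the first ingredient.

\begin{THB}[Theorem \ref{THM:reflections}]
For every smooth complex cubic, $G$ acts on the $\bQ$-span of $F$ as a finite group generated by reflections.
\end{THB}

An orthogonal splitting of this reflection group separates the variables of $f$. When there is no splitting, a few lines of Euclidean geometry show that the generating reflections act on $F/\{\pm1\}$ as transpositions. This gives the second ingredient.

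\begin{THC}[Theorem \ref{THM:symmetric}]
If moreover $f$ is not of TS type, then $G$ induces the full symmetric group on $F/\{\pm1\}$.
\end{THC}

Theorem A then follows by counting dimensions. Apart from linear algebra we use only textbook facts: B\'ezout's theorem, generic smoothness, Baire's theorem, Serre's normality criterion, and the generation by meridians of the fundamental group of a hypersurface complement.
\smallskip

Several ideas are borrowed, although we prove what we use. The multiplicative notation and the description of $\Sing(\cH_f)$ in Lemma \ref{LEM:sing} come from \cite{BFP24}, the latter extending \cite{AR}. The duality between the branch divisor of the polar map and the Steinerian, which opens the proof of Theorem B, is classical (see \cite[Chapter 1]{Dol} for these notions). The substitution $(x,y)\mapsto(x+y,x-y)$ also appears in \cite{DG}. The infinitesimal identity in Lemma \ref{LEM:count} goes back to Davenport \cite{Dav} (see \cite[Section 3]{BBGW}). Computing a monodromy group by means of transpositions is a familiar method \cite{Har}. Finally, our manipulations with roots are modelled on those for root systems and minuscule weights \cite{Bou}, but no result of that theory is needed.
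\smallskip

Section \ref{SEC:prelim} fixes the notation and contains two elementary lemmas. Theorems B and C are proved in Sections \ref{SEC:monodromy} and \ref{SEC:roots} respectively, and Theorem A is deduced in Section \ref{SEC:main}.

\section{Preliminaries on the gradient map}
\label{SEC:prelim}

The form $f$ is defined over an algebraically closed subfield of $\bK$ which embeds in $\bC$. Smoothness, dimension, irreducibility and normality are unaffected by extensions of algebraically closed fields. By the Nullstellensatz, so is the property of being TS. Hence from now on $\bK=\bC$. The cubic $V(f)$ is always smooth, and $\dim\emptyset=-1$.
\smallskip

Put $E=\bC^{n+1}$ and regard $H(x)=H_f(x)$ as a linear map $E\to E^*$. For $x,y,z\in E$ write
$$xy=H(x)\cdot y\in E^*,\qquad xyz=(xy)(z)=\partial_x\partial_y\partial_zf\in\bC.$$
Both products are multilinear and symmetric. By Euler's formula $x^2=2\nabla f(x)$ and $x^3=6f(x)$. Thus the smoothness of $V(f)$ means that
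\begin{equation}
\label{EQ:smooth}
x^2\neq0\qquad\mbox{for all }x\neq0.
\end{equation}
The {\it gradient map}
$$q:E\to E^*,\qquad q(x)=x^2,$$
is homogeneous with $q^{-1}(0)=\{0\}$, hence finite and surjective. Its differential at $x$ is $2H(x)$, so $h_f\neq0$ by generic smoothness. The {\it Hessian loci} are
$$\cD_k(f)=\{[x]\in\bP^n\ |\ \Rank H(x)\leq k\}.$$

\begin{lemma}
\label{LEM:sing}
One has $\Sing(\cH_f)=\cD_{n-1}(f)$. If $\ker H(x)$ is a line $\bC y$, then $d_xh_f$ is a non-zero multiple of $y^2$.
\end{lemma}

\begin{proof}
Jacobi's formula gives $d_xh_f(v)=\operatorname{tr}\big(\operatorname{adj}(H(x))H(v)\big)$. The adjugate vanishes if $\Rank H(x)\leq n-1$. If $\ker H(x)=\bC y$, it equals $c\,y\cdot y^t$ with $c\neq0$. Then $d_xh_f=c\,y^2$, which is non-zero by \eqref{EQ:smooth}.
\end{proof}

\begin{lemma}
\label{LEM:bezout}
Let $K\subseteq E$ and $L\subseteq E^*$ be subspaces of the same dimension $m\geq1$ with $q(K)\subseteq L$. If $p$ is a regular value of $q|_K:K\to L$, then $\{x\in K\ |\ x^2=p\}$ consists of $2^m$ points and spans $K$.
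\end{lemma}

\begin{proof}
We have $m$ quadratic equations in $m$ unknowns. All solutions are simple, and by \eqref{EQ:smooth} none is at infinity, so there are $2^m$ of them by B\'ezout's theorem. On a hyperplane of $K$, a system of $m-1$ general linear combinations of these equations still has no solution at infinity. Hence a hyperplane contains at most $2^{m-1}$ of our points.
\end{proof}

\section{Monodromy and reflections}
\label{SEC:monodromy}

In this section we let the monodromy of $q$ act on a rational vector space and we prove Theorem B.
\smallskip

Let $W=\{h_f=0\}\subset E$ be the affine cone over $\cH_f$, with its reduced structure, and let $B=q(W)$. Then $B$ is a hypersurface of $E^*$, over whose complement $q$ is a connected unramified covering. Fix an open ball $U\subset E^*\setminus B$. We call {\it branches} the holomorphic sections $U\to E$ of $q$.

There are countably many $\bQ$-linear combinations $u:U\to E$ of the branches. We say that $\ell\in U$ is {\it very general} if, for each of them, the rank of $H(u(\cdot))$ attains its maximum on $U$ at $\ell$. Such points are dense in $U$ by Baire's theorem. Fix one and set
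$$F=q^{-1}(\ell),\qquad M=\mbox{the $\bQ$-span of $F$ in $E$}.$$
Clearly $F=-F$, and $F$ spans $E$ over $\bC$ by Lemma \ref{LEM:bezout}.

If a combination $u$ vanishes at $\ell$, then $H(u(\cdot))\equiv0$, so $u\equiv0$ by \eqref{EQ:smooth}. Evaluation at $\ell$ therefore identifies the $\bQ$-span of the branches with $M$. Analytic continuation along loops in $E^*\setminus B$ permutes the branches. It respects the linear relations among them, as well as the identical vanishing of minors of $H(u(\cdot))$. In this way we obtain a finite group $G\subset\mathrm{GL}_{\bQ}(M)$, which permutes $F$ transitively and satisfies
\begin{equation}
\label{EQ:rank}
\Rank H(g(u))=\Rank H(u)\qquad\mbox{for all }g\in G,\ u\in M.
\end{equation}
Choose a $G$-invariant positive definite scalar product $\ip{\cdot}{\cdot}:M\times M\to\bQ$. For $\alpha\in M\setminus\{0\}$, the orthogonal reflection in $\alpha$ is
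$$s_\alpha(u)=u-\alpha^\vee(u)\,\alpha,\qquad\mbox{where}\quad\alpha^\vee(u)=2\ip{u}{\alpha}/\ip{\alpha}{\alpha}.$$

\begin{definition}
\label{DEF:root}
A vector $\alpha\in M\setminus\{0\}$ is a {\it root} if
\begin{enumerate}[(a)]
\item $s_\alpha\in G$ and $\alpha^\vee(F)\subseteq\{0,1,-1\}$;
\item $\Rank H(2a-\alpha)=n$ for every $a$ in the set $F_\alpha=\{a\in F\ |\ \alpha^\vee(a)=1\}$.
\end{enumerate}
\end{definition}

By \eqref{EQ:rank}, the group $G$ permutes the roots. In particular, if $\alpha$ is a root, so is $-\alpha=s_\alpha(\alpha)$. The set $F_\alpha$ is not empty, because $F=-F$ spans $M$. For $a\in F_\alpha$ we have $a-\alpha=s_\alpha(a)\in F$, so $(2a-\alpha)\alpha=a^2-(a-\alpha)^2=0$. Together with (b), this gives
\begin{equation}
\label{EQ:kernel}
\ker H(2a-\alpha)=\bC\alpha\qquad\mbox{for all }a\in F_\alpha.
\end{equation}

\begin{theorem}[Theorem B]
\label{THM:reflections}
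The group $G$ is generated by the reflections in the roots.
\end{theorem}

\begin{proof}
Since $q$ is finite, generic smoothness gives a dense Zariski open subset $B^\circ$ of the smooth locus of $B$ over which $q|_W:W\to B$ is a local isomorphism. The group $\pi_1(E^*\setminus B,\ell)$ is generated by {\it meridians}: loops which follow a path to the vicinity of a point $p_0\in B^\circ$, turn once around $B$, and come back along the same path. Indeed, any loop bounds a disc in $E^*$, and after a perturbation this disc meets $B$ transversally and only in $B^\circ$. So it suffices to show that a meridian acts as the reflection in a root.
\smallskip

For $p\in B$ near $p_0$, let $x_1(p),\dots,x_r(p)$ be the points of $W$ over $p$. Choose a vector $y(p)\in E$ which spans the annihilator of the hyperplane $T_pB\subset E^*$. All these can be taken holomorphic in $p$. The image of $H(x_i(p))$ is a proper subspace of $E^*$ containing $T_pB$, so it equals $T_pB$. As the matrix is symmetric, we get
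$$\ker H(x_i(p))=\bC y(p)\qquad\mbox{for every }i.$$
Consequently
\begin{equation}
\label{EQ:fold}
q\big(x_i(p)+t\,y(p)\big)=p+t^2\,y(p)^2\qquad\mbox{for all }t\in\bC.
\end{equation}

The differential of $q$ at $x_i(p)$ kills $y(p)$ and is injective on the tangent space of $W$. Hence $y(p)$ is transversal to $W$. By Lemma \ref{LEM:sing} this means that $y(p)^3\neq0$, which in turn says that $y(p)^2$ is transversal to $B$. Therefore
$$(p,t)\mapsto x_i(p)+t\,y(p)\qquad\mbox{and}\qquad(p,\tau)\mapsto p+\tau\,y(p)^2$$
are local charts of $E$ at $x_i(p_0)$ and of $E^*$ at $p_0$. By \eqref{EQ:fold}, in these charts $q$ is given by $\tau=t^2$. Moreover $q$ is proper, and it is a local isomorphism at the remaining points of $q^{-1}(p_0)$. Thus, near $p_0$, the only branches of $q^{-1}$ which are not single-valued are
$$x_i(p)\pm\sqrt\tau\,y(p),\qquad i=1,\dots,r,$$
and a turn around $B=\{\tau=0\}$ changes the sign of $\sqrt\tau$.
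\smallskip

The difference $2\sqrt\tau\,y(p)$ of the two branches in a pair does not depend on $i$. Continuing it back to $\ell$ along the path, we obtain $\alpha\in M\setminus\{0\}$. The action $s\in G$ of the meridian then satisfies $a-s(a)\in\{0,\alpha,-\alpha\}$ for all $a\in F$. So $s$ is orthogonal and the image of $1-s$ is $\bQ\alpha$. This proves that $s=s_\alpha$ and that condition (a) holds. If $a\in F_\alpha$, then $2a-\alpha$ is the continuation of some $2x_i(p)$, where $H$ has rank $n$. This gives condition (b).
\end{proof}

\begin{example}
For $6f=x_0^3+\dots+x_n^3$ one has $F=\{(\pm\sqrt{\ell_0},\dots,\pm\sqrt{\ell_n})\}$, and a meridian changes the sign of one coordinate. It acts as a reflection, although it moves every point of $F$.
\end{example}

\section{Roots of cubics which are not of TS type}
\label{SEC:roots}

In this section we prove Theorem C. The assumption that $f$ is not of TS type enters only through the following statement.

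\begin{proposition}
\label{PROP:span}
Assume that $f$ is not of TS type and let $\alpha$ be a root. Then the roots which are not orthogonal to $\alpha$ span $E$ over $\bC$.
\end{proposition}

\begin{proof}
Let $M_1$ be the $\bQ$-span of these roots and let $M_2$ be its orthogonal complement in $M$. If $\gamma\notin M_1$ is a root, then $s_\gamma$ fixes $\alpha$ and hence preserves $M_1$. For $u\in M_1$ we get $\gamma^\vee(u)\gamma=u-s_\gamma(u)\in M_1$, so $\gamma^\vee(u)=0$. Thus every root lies in $M_1$ or in $M_2$. By Theorem \ref{THM:reflections} we have $G=G_1\times G_2$, where $G_i$ preserves $M_i$ and fixes the other summand pointwise.

Let $a=a_1+a_2$ and $b=b_1+b_2$ be points of $F$, with $a_i,b_i\in M_i$. By transitivity $b=g_1g_2(a)$ for some $g_i\in G_i$, so $a_1+b_2=g_2(a)\in F$. Replacing $b$ by $-b$, we also get $a_1-b_2\in F$. Hence
$$4a_1b_2=(a_1+b_2)^2-(a_1-b_2)^2=0.$$
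Let $E_i\subseteq E$ be the complex span of $M_i$. Since $F$ spans $M$, we have shown that $v_1v_2=0$ for all $v_1\in E_1$ and $v_2\in E_2$. In particular $E_1\cap E_2=0$ by \eqref{EQ:smooth}. As $F$ spans $E$, we obtain $E=E_1\oplus E_2$ and $6f(v_1+v_2)=v_1^3+v_2^3$. Since $\alpha\in E_1$ and $f$ is not of TS type, $E_1=E$.
\end{proof}

To a root $\alpha$ we attach
$$K_\alpha=\ker H(\alpha)\qquad\mbox{and}\qquad\Sigma_\alpha=\{2a-\alpha\ |\ a\in F_\alpha\}.$$
By \eqref{EQ:kernel}, $\Sigma_\alpha$ is a non-empty subset of $K_\alpha\setminus\{0\}$. Its elements are orthogonal to $\alpha$. The next two lemmas describe this set for any smooth cubic.

\begin{lemma}
\label{LEM:count}
Let $\alpha$ be a root and let $m=\dim K_\alpha$. Then
$$\Sigma_\alpha=\{x\in K_\alpha\ |\ x^2=4\ell-\alpha^2\}.$$
This set has $2^m$ elements and spans $K_\alpha$.
\end{lemma}

\begin{proof}
For $x\in K_\alpha$ put $a=(x+\alpha)/2$ and $b=(x-\alpha)/2$, so that $4a^2=4b^2=x^2+\alpha^2$. If $x\in\Sigma_\alpha$, then $a\in F$, so $x^2=4\ell-\alpha^2$. Conversely, this equation gives $a,b\in F$. Then $\alpha^\vee(a)-\alpha^\vee(b)=2$ forces $a\in F_\alpha$, that is $x\in\Sigma_\alpha$.

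Now write $\alpha=a-b$ with $a,b\in F$, and regard $a,b,\alpha$ as holomorphic maps $U\to E$. Since $a$ and $b$ are local inverses of $q$, at $\ell$ we have
$$2\,d\alpha=H(a)^{-1}-H(b)^{-1}=-H(a)^{-1}H(\alpha)H(b)^{-1}.$$
Hence the annihilator $L\subseteq E^*$ of the image of $d\alpha$ has dimension $m$.

The rank of $H(\alpha)$ is constant near $\ell$, so any $v\in K_\alpha$ extends to a local holomorphic map with $\alpha v\equiv0$. Differentiating in an arbitrary direction gives $\alpha'v+\alpha v'=0$, and multiplying by $v$ gives $\alpha'v^2=0$. Therefore $q(K_\alpha)\subseteq L$.

At a point $x=2a-\alpha$ of $\Sigma_\alpha$, the differential of $q|_{K_\alpha}$ is $v\mapsto2xv=4av$. It is injective because $H(a)$ is invertible. So $4\ell-\alpha^2$ is a regular value of $q:K_\alpha\to L$, and Lemma \ref{LEM:bezout} applies.
\end{proof}

We call two roots $\alpha,\beta$ {\it adjacent} if $\alpha\neq\beta$ and $\ip{\alpha}{\beta}>0$.

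\begin{lemma}
\label{LEM:adjacent}
Let $\alpha$ and $\beta$ be adjacent roots. Then the following hold:
\begin{enumerate}[(a)]
\item $\ip{\alpha}{\alpha}=\ip{\beta}{\beta}=2\ip{\alpha}{\beta}$, and $\alpha-\beta$ is a root;
\item $\beta^\vee$ takes only the values $\pm1$ on $\Sigma_\alpha$, and its restriction to $\Sigma_\alpha$ extends to a $\bC$-linear form $\lambda_\beta$ on $K_\alpha$ with kernel $K_\alpha\cap K_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=(\beta-\alpha)\beta\in E^*$. Let $x=2a-\alpha\in\Sigma_\alpha$ and $b=a-\alpha\in F$. Since $\beta^\vee(a)-\beta^\vee(b)=\beta^\vee(\alpha)>0$, we have $\beta^\vee(a)=1$ or $\beta^\vee(b)=-1$. We apply \eqref{EQ:kernel} to the root $\beta$ and to the point $a$, respectively $-b$:
\begin{align*}
\beta^\vee(a)=1\quad&\Longrightarrow\quad(x+\alpha-\beta)\beta=0\quad\Longrightarrow\quad x\beta=\xi,\\
\beta^\vee(b)=-1\quad&\Longrightarrow\quad(x-\alpha+\beta)\beta=0\quad\Longrightarrow\quad x\beta=-\xi.
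\end{align*}
Suppose that $\xi=0$. Then $x\beta=0$, so \eqref{EQ:kernel} gives $\beta=c\alpha$ with $c\in\bC\setminus\{0,1\}$. But then $\xi=c(c-1)\alpha^2\neq0$, a contradiction.

Hence $\xi\neq0$ and the two alternatives exclude each other, so the pair $(\beta^\vee(a),\beta^\vee(b))$ is either $(1,0)$ or $(0,-1)$. It follows that $\beta^\vee(\alpha)=1$, so $\alpha-\beta=s_\beta(\alpha)$ is a root. By symmetry $\alpha^\vee(\beta)=1$ as well, and (a) is proved.

Since $x=a+b$, it also follows that $\beta^\vee(x)=\pm1$ and $x\beta=\beta^\vee(x)\,\xi$. As $\Sigma_\alpha$ spans $K_\alpha$, multiplication by $\beta$ maps $K_\alpha$ into $\bC\xi$. The formula $v\beta=\lambda_\beta(v)\,\xi$ defines the linear form required in (b).
\end{proof}

\begin{theorem}[Theorem C]
\label{THM:symmetric}
Assume that $f$ is not of TS type. Then $\Rank H(\alpha)=n$ for every root $\alpha$, and $G$ induces the full symmetric group on $F/\{\pm1\}$.
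\end{theorem}

\begin{proof}
Fix a root $\alpha$ and put $m=\dim K_\alpha\geq1$. Rescale the scalar product so that $\ip{\alpha}{\alpha}=2$. By Lemma \ref{LEM:adjacent}, every root $\beta$ adjacent to $\alpha$ satisfies
$$\ip{\beta}{\beta}=2,\qquad\ip{\alpha}{\beta}=1,\qquad\lambda_\beta(x)=\ip{x}{\beta}=\pm1\quad\mbox{for }x\in\Sigma_\alpha.$$

{\bf Claim:} $\Sigma_\alpha$ is the set of vertices of a cube.\\
Let $v\in K_\alpha$ be a common zero of all the forms $\lambda_\beta$. Then $v\alpha=0$, and $v\beta=0$ for all $\beta$ adjacent to $\alpha$. These roots, together with $\alpha$, span $E$ by Proposition \ref{PROP:span}. So $v^2=0$, that is $v=0$. We can therefore choose roots $\beta_1,\dots,\beta_m$ adjacent to $\alpha$ such that the forms $\lambda_{\beta_i}$ are a basis of $K_\alpha^*$. Let $u_1,\dots,u_m$ be the dual basis of $K_\alpha$. By Lemma \ref{LEM:count} the set $\Sigma_\alpha$ has $2^m$ points, and all their coordinates are $\pm1$. Hence
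$$\Sigma_\alpha=\{\pm u_1\pm\dots\pm u_m\},$$
as claimed. Since $(\sum_k\varepsilon_ku_k)^2$ does not depend on the signs $\varepsilon_k$, multiplying it by $\varepsilon_i\varepsilon_j$ and summing over all signs gives
\begin{equation}
\label{EQ:cube}
u_iu_j=0\qquad\mbox{for }i\neq j.
\end{equation}

{\bf Claim:} $m=1$.\\
Suppose that $m\geq2$. The root $\alpha-\beta_2$ is adjacent to $\alpha$, and $\lambda_{\alpha-\beta_2}=-\lambda_{\beta_2}$ because $\Sigma_\alpha$ is orthogonal to $\alpha$. Moreover $\ip{\beta_1}{\beta_2}+\ip{\beta_1}{\alpha-\beta_2}=1$. After possibly replacing $\beta_2$ by $\alpha-\beta_2$ and $u_2$ by $-u_2$, we may thus assume that $\beta_1$ and $\beta_2$ are adjacent. By Lemma \ref{LEM:adjacent}(a), $\delta=\beta_1-\beta_2$ is then a root, with $\ip{\delta}{\delta}=2$ and $\ip{\delta}{\alpha}=0$. The reflection $s_\delta$ fixes $\alpha$ and exchanges $\beta_1$ with $\beta_2$. So it preserves $\Sigma_\alpha$ and exchanges the first two coordinates of its points.

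Take $x\in\Sigma_\alpha$ with first two coordinates $1$ and $-1$, and let $a=(x+\alpha)/2\in F$. Then $\ip{a}{\delta}=1$, so $a\in F_\delta$, and
$$2a-\delta=a+s_\delta(a)=\alpha+\tfrac12\big(x+s_\delta(x)\big)\ \in\ \alpha+\sum_{j\geq3}\bC u_j.$$
By \eqref{EQ:cube}, and since $u_1,u_2\in K_\alpha$, the kernel of $H(2a-\delta)$ contains both $u_1$ and $u_2$. This contradicts \eqref{EQ:kernel} and proves the claim.
\smallskip

Thus $\Rank H(\alpha)=n$ and $F_\alpha$ has two elements. If $a$ is one of them and $b=s_\alpha(a)$, then $a\neq\pm b$ and the other one is $-b$. So $s_\alpha$ moves only $\pm a$ and $\pm b$, and it acts on $F/\{\pm1\}$ as a transposition. By Theorem \ref{THM:reflections}, the group induced by $G$ on $F/\{\pm1\}$ is generated by transpositions. Being transitive, it is the full symmetric group.
\end{proof}

\section{Proof of the main theorem}
\label{SEC:main}

It remains to translate Theorem \ref{THM:symmetric} into a bound on the Hessian loci. Only the case $k=n-1$ of the following statement is needed for Theorem A. The case $k=2$ was obtained for $n\leq5$ in \cite{Bri}.

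\begin{proposition}
\label{PROP:bound}
If $f$ is not of TS type, then $\dim\cD_k(f)\leq k-2$ for $1\leq k\leq n-1$.
\end{proposition}

\begin{proof}
Take a root $\alpha$, a point $a_0\in F_\alpha$, and put $b_0=a_0-\alpha$. Then $H(a_0+b_0)$ has rank $n$ by Definition \ref{DEF:root}, and $H(a_0-b_0)$ has rank $n$ by Theorem \ref{THM:symmetric}. If $a,b\in F$ and $a\neq\pm b$, the same theorem gives $g\in G$ with $g(a)\in\{\pm a_0\}$ and $g(b)\in\{\pm b_0\}$. By \eqref{EQ:rank} we conclude that
\begin{equation}
\label{EQ:pairs}
\Rank H(a+b)=n\qquad\mbox{whenever }a,b\in q^{-1}(\ell)\mbox{ and }a\neq\pm b.
\end{equation}
This holds for every very general $\ell\in U$. Now consider
$$Z=\{(x,y)\in(E\setminus\{0\})^2\ |\ xy=0,\ \Rank H(x)\leq k\}$$
and the morphism
$$\varphi:Z\to E^*,\qquad\varphi(x,y)=(x+y)^2=(x-y)^2.$$
The fibers of $\varphi$ are finite, because those of $q$ are. By \eqref{EQ:pairs}, applied to $a=x+y$ and $b=x-y$, the image of $\varphi$ contains no very general point of $U$. Such points are Zariski dense in $E^*$ and the image is constructible, so $\dim Z\leq n$.

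On the other hand, $Z$ projects onto the punctured affine cone over $\cD_k(f)$, with fibers of dimension at least $n+1-k$. If $\cD_k(f)$ is not empty, we get
$$\big(\dim\cD_k(f)+1\big)+(n+1-k)\leq n,$$
which is the required bound.
\end{proof}

\begin{theorem}[Theorem A]
\label{THM:main}
Let $n\geq2$ and let $f\in\bK[x_0,\dots,x_n]$ define a smooth cubic. The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is not of TS type;
\item $\Sing(\cH_f)$ has the expected dimension $n-3$;
\item $\cH_f$ is irreducible and normal;
\item $\cH_f$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
As explained in Section \ref{SEC:prelim}, we may assume that $\bK=\bC$.

(a)$\Rightarrow$(b). By Lemma \ref{LEM:sing} and Proposition \ref{PROP:bound}, the locus $\Sing(\cH_f)=\cD_{n-1}(f)$ has dimension at most $n-3$. The opposite inequality holds because $\cD_{n-1}(f)$ is a linear section of the projective variety of symmetric matrices of corank at least $2$, which has codimension $3$.

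(b)$\Rightarrow$(c). A non-trivial factorization $h_f=h_1h_2$ would make $\cH_f$ singular along $V(h_1,h_2)$, which has dimension at least $n-2$. So $\cH_f$ is reduced and irreducible. It is a hypersurface which is regular in codimension one, hence it is normal by Serre's criterion.

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(a). If $f=f_1+f_2$ is of TS type, then $H_f$ is block diagonal. So $h_f=h_{f_1}h_{f_2}$ is a product of two non-constant forms in disjoint sets of variables, and $\cH_f$ is reducible.
\end{proof}

\end{document}
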